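# The exact region of partial-transpose-moments of two-qubit states

Claude

*Autonomous unpublished manuscript*

## Abstract

The partial-transpose (PT)-moments $p_2,p_3,p_4$ of a two-qubit state are measurable and decide whether it is entangled. Zhang, Shen, Xiang, Qian and Li [arXiv:2307.05305] proposed a description of the 3D region of all triples $(p_2,p_3,p_4)$. We show that their region is only an outer bound, and we determine the true region in closed form. To do so we solve the inverse eigenvalue problem for two-qubit partial transposes: real numbers $x_1\geqslant x_2\geqslant x_3\geqslant x_4$ with unit sum are the spectrum of the partial transpose of a state if and only if $x_2+x_4\geqslant0$ and $x_1x_3+x_2x_4\geqslant0$. These conditions are strictly stronger than those of Johnston and Patterson for entanglement witnesses. We also find all values of the negativity compatible with given $(p_2,p_3)$, and all values of the concurrence compatible with given $(p_2,p_3,p_4)$.

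## 1 Introduction

A two-qubit state $\rho$ is separable exactly when its partial transpose $\rho^\Gamma$ is positive semidefinite [1, 2]. Partial transposition cannot be performed in the laboratory, but the PT-moments $p_k=\operatorname{Tr}[(\rho^\Gamma)^k]$ can be estimated from randomized measurements [3, 4]. For two qubits, $p_2,p_3,p_4$ fix the spectrum of $\rho^\Gamma$, and hence separability and the negativity [5, 6]. This raises two questions. Which triples $(p_2,p_3,p_4)$ come from a state? How entangled can a state with a given triple be?

The region $\mathcal A$ of pairs $(p_2,p_3)$ was found in [7]. Zhang, Shen, Xiang, Qian and Li [8, Theorem 3.2] then gave functions $F^\pm$ on $\mathcal A$, defined by an optimization, and asserted that a triple comes from a state if and only if $F^-\leqslant p_4\leqslant F^+$. Their derivation uses the fact that $\rho^\Gamma$ has at most one negative eigenvalue and has its spectrum in $[-\frac12,1]$ [9]. This proves necessity, but sufficiency fails. For example, $(\frac23,\frac23,0,-\frac13)$ obeys these constraints and has $p_2=1$, yet it is not the PT-spectrum of a pure state.

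What is needed is the set of all PT-spectra. The closest earlier result is due to Johnston and Patterson [10]. They proved that $x_1\geqslant\dots\geqslant x_4$ is the spectrum of a block-positive two-qubit operator (one with nonnegative expectation in all product vectors) if and only if
$$x_3\geqslant0,\qquad x_2+x_4\geqslant0,\qquad x_4\geqslant-\sqrt{x_1x_3}.\tag{1.1}$$
Partial transposes of states are block-positive, so (1.1) is necessary for them. More recent work gives extremal eigenvalues of witnesses [11, 12], sharp bounds on sums of negative PT-eigenvalues [13], and bounds on the negativity from a few PT-moments [13, 14]. To our knowledge, the set of PT-spectra has not been determined even for two qubits.

We determine this set in Proposition 3.1. The new ingredient is the inequality $x_1x_3+x_2x_4\geqslant0$, which comes from the positivity of two copies of the state and can fail for witnesses. It leads to the exact 3D region in closed form (Theorem 3.3). The interval for $p_4$ given in [8] turns out to be too large on five sixths of the area of $\mathcal A$.

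We then answer the second question. The known bounds on the concurrence in terms of the negativity [15] or of $\det\rho^\Gamma$ [5, 6] each use a single function of the moments. Theorem 6.2 uses all the moments and gives the exact interval of possible concurrences.

Sect. 2 fixes the notation, and Sect. 3 derives the 3D region. Sect. 4 gives the calculating procedure with examples. Sect. 5 describes the shape of the region and compares it with that of [8]. Sect. 6 treats the negativity and the concurrence, and Sect. 7 concludes. The proof of Theorem 6.2 is in the two appendices.

## 2 Preliminary

Throughout, $\rho$ is a state on $\mathbb C^2\otimes\mathbb C^2$, and $\Gamma$ transposes the second factor. We write $W=\rho^\Gamma$ and denote its eigenvalues by $x_1\geqslant x_2\geqslant x_3\geqslant x_4$. Thus $p_k=\sum_jx_j^k$, $p_1=1$ and $p_2=\operatorname{Tr}\rho^2$. Put
$$\alpha=4p_2-1,\qquad \beta=\frac{8p_3-6p_2+1}{3},\qquad z_0=2p_2-1=\frac{\alpha-1}2.\tag{2.1}$$
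In these variables the region of [7] is
$$\mathcal A=\{(p_2,p_3):\ 0\leqslant\alpha\leqslant3,\ \ 27\beta^2\leqslant\alpha^3\}.\tag{2.2}$$
Newton's identities give
$$p_4=F-4\det W,\qquad F=F(p_2,p_3):=\frac{3p_2^2-6p_2+8p_3+1}{6}=\frac{p_2^2+\beta}{2}.\tag{2.3}$$
A two-qubit state is entangled if and only if $\det W<0$ [5], that is, $p_4>F$ [8].

The functions $F^-$ and $F^+$ of [8] are the minimum and maximum of $p_4$ over all ordered real quadruples that have unit sum, have the given $p_2,p_3$, and satisfy
$$x_1\leqslant1,\qquad x_3\geqslant0,\qquad x_4\geqslant-\tfrac12.\tag{2.4}$$

Let $e_1,\dots,e_4$ be the elementary symmetric polynomials of the $x_j$. The roots of the classical resolvent cubic are
$$\theta_1=x_1x_2+x_3x_4,\qquad\theta_2=x_1x_3+x_2x_4,\qquad\theta_3=x_1x_4+x_2x_3 .$$
They satisfy $\theta_1\geqslant\theta_2\geqslant\theta_3$, because $\theta_1-\theta_2=(x_1-x_4)(x_2-x_3)$ and $\theta_2-\theta_3=(x_1-x_2)(x_3-x_4)$. Their product is
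$$\theta_1\theta_2\theta_3=e_3^2+e_4(e_1^2-4e_2).\tag{2.5}$$

## 3 Characterization of the 3D region in terms of PT-moments

We proceed in three steps. The first is to find all possible spectra of $W$.

**Proposition 3.1.** *Real numbers $x_1\geqslant x_2\geqslant x_3\geqslant x_4$ with unit sum are the eigenvalues of the partial transpose of a two-qubit state if and only if*
$$x_2+x_4\geqslant0\qquad\text{and}\qquad x_1x_3+x_2x_4\geqslant0.\tag{3.1}$$

*Proof.* Let $v_1,\dots,v_4$ be an orthonormal eigenbasis of $W$, with $Wv_j=x_jv_j$.

*The first inequality.* This is part of (1.1), but we include a short proof. For a unit vector $m\in\mathbb R^3$, let $P_\pm$ be the eigenprojections of $m\cdot\sigma$, where $\sigma$ is the vector of Pauli matrices. Then $\eta_\pm=(P_\pm\otimes I)v_4$ are product vectors, and
$$v_4=\eta_++\eta_-,\qquad u_m:=(m\cdot\sigma\otimes I)v_4=\eta_+-\eta_-.$$
Hence
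$$x_4+\langle u_m|W|u_m\rangle=2\langle\eta_+|W|\eta_+\rangle+2\langle\eta_-|W|\eta_-\rangle\geqslant0 .$$
The condition $\langle v_1|u_m\rangle=0$ consists of two real linear equations in $m\in\mathbb R^3$, so some unit $m$ satisfies it. For this $m$ we have $\langle u_m|W|u_m\rangle\leqslant x_2$.

*The second inequality.* For $(\zeta,\tau)\in\mathbb C\times\mathbb R$ put
$$M=\begin{pmatrix}\zeta&\mathrm i\tau\\ \mathrm i\tau&\bar\zeta\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
On two copies $AB$, $A'B'$ of the system consider the vector
$$|\Xi\rangle=\sum_{a,b,a',b'}M_{aa'}J_{bb'}\,|ab\rangle_{AB}|a'b'\rangle_{A'B'} .$$
It is a product vector across $AA'|BB'$, and its $BB'$ factor is real. So $|\Xi\rangle\langle\Xi|$ is unchanged by transposing $BB'$, and
$$\langle\Xi|W\otimes W|\Xi\rangle=\langle\Xi|\rho\otimes\rho|\Xi\rangle\geqslant0.\tag{3.2}$$

Expand $|\Xi\rangle=\sum_{i,j}\xi_{ij}\,v_i\otimes v_j$. If $V$ is the unitary with columns $v_j$, then $\xi=V^\dagger(M\otimes J)\overline V$. The entry $\xi_{12}$ is a real-linear function of $(\zeta,\tau)\in\mathbb R^3$. We may therefore choose $(\zeta,\tau)$ so that
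$$\xi_{12}=0,\qquad|\zeta|^2+\tau^2=1 .$$
Now $M$ is symmetric and unitary, so $\xi$ is antisymmetric and unitary.

All rows of $\xi$ have norm one. Equating the sum of the squared norms of rows $i,j$ with that of the other two rows $k,l$ gives $|\xi_{ij}|=|\xi_{kl}|$. Thus $\xi_{34}=0$, $|\xi_{13}|=|\xi_{24}|$ and $|\xi_{14}|=|\xi_{23}|$. The first row also gives $|\xi_{13}|^2+|\xi_{14}|^2=1$. By (3.2),
$$0\leqslant\sum_{i,j}x_ix_j|\xi_{ij}|^2=2\theta_2|\xi_{13}|^2+2\theta_3|\xi_{14}|^2\leqslant2\theta_2 .$$

*Sufficiency.* If $x_4\geqslant0$, take $\rho=\operatorname{diag}(x_1,\dots,x_4)$. If $x_4<0$, then (3.1) forces $x_2>0$ and $x_3>0$. In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ take
$$\rho=\begin{pmatrix}x_1&0&0&\sqrt{-x_2x_4}\\0&x_2+x_4&0&0\\0&0&0&0\\ \sqrt{-x_2x_4}&0&0&x_3\end{pmatrix}.\tag{3.3}$$
By (3.1) this is a state. Its partial transpose is the direct sum of $x_1$, $x_3$, and a $2\times2$ block with trace $x_2+x_4$ and determinant $x_2x_4$. ∎

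The second step is to parametrize all ordered real quadruples with unit sum and given $(p_2,p_3)$. Write
$$\begin{aligned}4x_1&=1+s_1+s_2+s_3,&\quad4x_2&=1+s_1-s_2-s_3,\\4x_3&=1-s_1+s_2-s_3,&4x_4&=1-s_1-s_2+s_3.\end{aligned}\tag{3.4}$$
The ordering of the $x_j$ is equivalent to $s_1\geqslant s_2\geqslant|s_3|$. Expanding the power sums, as for Bell-diagonal states in [7, 8], gives
$$\sum_is_i^2=\alpha,\qquad s_1s_2s_3=\beta,\qquad64p_4=1+6\alpha+\alpha^2+24\beta+4\sum_{i<j}s_i^2s_j^2.\tag{3.5}$$
Our parameter is
$$z:=s_2^2=(x_1-x_2+x_3-x_4)^2 .$$
For $\alpha>0$ and $27\beta^2\leqslant\alpha^3$ define
$$\vartheta=\arccos\Big(1-\frac{54\beta^2}{\alpha^3}\Big),\qquad z_-=\frac\alpha6\Big(1+2\cos\frac{2\pi-\vartheta}3\Big),\qquad z_+=\frac\alpha6\Big(1+2\cos\frac\vartheta3\Big).\tag{3.6}$$
For $\alpha=\beta=0$ set $z_\pm=0$. In all cases $0\leqslant z_-\leqslant\alpha/3\leqslant z_+$.

**Lemma 3.2.** *Ordered real quadruples with unit sum and given $(p_2,p_3)$ exist if and only if $27\beta^2\leqslant\alpha^3$. They are then parametrized bijectively and continuously by $z\in[z_-,z_+]$, and $p_4=H(z)$, where*
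$$H(z):=F(p_2,p_3)+\frac1{16}\left[\frac{(z-\beta)^2}{z}-(z-z_0)^2\right].\tag{3.7}$$
*The function $H$ is continuous and strictly increasing on $[z_-,z_+]$. The value $z=0$ occurs only if $\beta=0$, and the fraction is then read as $0$.*

*Proof.* By (3.5) we may assume $\alpha\geqslant0$. Put $k(z)=2z^3-\alpha z^2+\beta^2$.

Fix $z>0$. By (3.5), $s_1^2$ and $s_3^2$ must be the roots of $y^2-(\alpha-z)y+\beta^2/z$. These roots are real and lie on opposite sides of $z$, with equality allowed, exactly when the quadratic is nonpositive at $y=z$. This is the condition $k(z)\leqslant0$. Both roots are then nonnegative, and the sign of $s_3$ is fixed by $\beta$. So there is exactly one quadruple if $k(z)\leqslant0$, and none otherwise. The same holds for $z=0$, where we need $\beta=0$ and obtain $(s_1,s_2,s_3)=(\sqrt\alpha,0,0)$. The quadruple depends continuously on $z$.

On $[0,\infty)$ the function $k$ decreases from $\beta^2$ to $k(\alpha/3)=\beta^2-\alpha^3/27$ and then increases. The substitution $z=\frac\alpha6(1+2\cos\varphi)$ gives $k=\beta^2+\frac{\alpha^3}{54}(\cos3\varphi-1)$. Hence $\{z\geqslant0:k(z)\leqslant0\}$ equals $[z_-,z_+]$ if $27\beta^2\leqslant\alpha^3$, and is empty otherwise.

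Finally, $\sum_{i<j}s_i^2s_j^2=z(\alpha-z)+\beta^2/z$. Inserting this in (3.5) and using $64F=2(1+\alpha)^2+32\beta$ gives (3.7). On $(z_-,z_+)$ we have $H'(z)=-k(z)/(16z^2)>0$. ∎

The last step is to express (3.1) in terms of $z$. From (3.4),
$$x_2+x_4=\frac{1-\sqrt z}2,\qquad x_1x_3+x_2x_4=\frac{1+s_2^2-s_1^2-s_3^2}{8}=\frac{z-z_0}4.\tag{3.8}$$
So the two inequalities say that $2p_2-1\leqslant z\leqslant1$.

**Theorem 3.3.** *A triple $(p_2,p_3,p_4)$ consists of the PT-moments of a two-qubit state if and only if $(p_2,p_3)\in\mathcal A$ and*
$$G^-(p_2,p_3)\leqslant p_4\leqslant G^+(p_2,p_3),$$
*where, with $z_\pm$ and $H$ given by (3.6) and (3.7),*
$$G^-=H(z_{\min}),\quad z_{\min}=\max\{z_-,\,2p_2-1\},\qquad G^+=H(z_{\max}),\quad z_{\max}=\min\{z_+,\,1\}.\tag{3.9}$$
*The interval $[G^-,G^+]$ is nonempty for every $(p_2,p_3)\in\mathcal A$.*

*Proof.* By Proposition 3.1, Lemma 3.2 and (3.8), the triple comes from a state if and only if $27\beta^2\leqslant\alpha^3$ and $p_4=H(z)$ for some $z\in[z_-,z_+]$ with $z_0\leqslant z\leqslant1$. Such a $z$ can exist only if $z_0\leqslant1$, that is, $\alpha\leqslant3$. If $\alpha\leqslant3$, the value $z=\alpha/3$ satisfies all four bounds. The allowed values of $z$ thus form the nonempty interval $[z_{\min},z_{\max}]$, which $H$ maps onto $[G^-,G^+]$. ∎

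**Remark 3.4.** The proof does not rely on the determination of $\mathcal A$ in [7]. It also shows that every point of the 3D region is attained by a real X-state, namely a diagonal state or (3.3). That X-states fill the projection $\mathcal A$ was observed numerically in [7].

## 4 Calculating procedure with examples

Given $(p_2,p_3)\in\mathcal A$, no optimization is needed:

1. Compute $\alpha,\beta,z_0$ from (2.1) and $z_\pm$ from (3.6).
2. Set $z_{\min}=\max\{z_-,z_0\}$ and $z_{\max}=\min\{z_+,1\}$.
3. Output $G^-=H(z_{\min})$ and $G^+=H(z_{\max})$.

The table lists three points with $\beta=0$, where $z_-=0$ and $z_+=\alpha/2$.

| $(p_2,p_3)$ | $[z_{\min},z_{\max}]$ | exact range $[G^-,G^+]$ | $[F^-,F^+]$ of [8] |
|---|---|---|---|
| $(\frac12,\frac14)$ | $[0,\frac12]$ | $[\frac18,\frac9{64}]$ | $[\frac18,\frac9{64}]$ |
| $(\frac34,\frac7{16})$ | $[\frac12,1]$ | $[\frac5{16},\frac{21}{64}]$ | $[\frac9{32},\frac{21}{64}]$ |
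| $(1,\frac58)$ | $\{1\}$ | $\{\frac9{16}\}$ | $[\frac12,\frac{37}{64}]$ |

**Example 4.1 (Pure states).** If $p_2=1$, then $z_{\min}=z_{\max}=1$, and Theorem 3.3 gives the single value $p_4=(2p_3+1)^2/9$. The quadruple $(\frac23,\frac23,0,-\frac13)$ satisfies (2.4) and has moments $(1,\frac59,\frac{11}{27})$. This triple lies in the region of [8], but a state with $(p_2,p_3)=(1,\frac59)$ must have $p_4=\frac{361}{729}$.

**Example 4.2 (A witness spectrum that is not a PT-spectrum).** The quadruple $\frac17(4,4,1,-2)$ satisfies (1.1), so it is the spectrum of an entanglement witness. It has $x_1x_3+x_2x_4=-\frac4{49}$. Thus replacing (2.4) by (1.1) in the method of [8] would still give too large a region.

## 5 Shape of the 3D region of all two-qubit states

We first locate the difference between the two descriptions. Define the triangle
$$\mathcal T=\Big\{(p_2,p_3):\ p_2\leqslant1,\ \ \frac14<p_3<\frac{3p_2-1}2\Big\}$$
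and the parabolic segment
$$\mathcal L=\big\{(p_2,p_3):\ p_2\leqslant1,\ \ (8p_3-6p_2+1)^2<9(4p_2-3)\big\}.$$
For $p_2\leqslant 1$ these conditions read $|\beta|<z_0$ and $\beta^2<2z_0-1$, respectively. Since $2z_0-1\leqslant z_0^2$, and $27z_0^2\leqslant(2z_0+1)^3$ for $z_0\geqslant0$, we have $\mathcal L\subset\mathcal T\subset\mathcal A$.

**Proposition 5.1.** *On $\mathcal T$,*
$$F^-<G^-=F+\frac{(3p_2-2p_3-1)^2}{9(2p_2-1)},\tag{5.1}$$
*and $F^-=G^-$ on $\mathcal A\setminus\mathcal T$. On $\mathcal L$,*
$$F^+>G^+=F+\frac29(3p_2-2p_3-1)(1-p_3),\tag{5.2}$$
*and $F^+=G^+$ on $\mathcal A\setminus\mathcal L$.*

*Proof.* By Lemma 3.2 and the necessity of (2.4),
$$H(z_-)\leqslant F^-\leqslant G^-\leqslant G^+\leqslant F^+\leqslant H(z_+).$$
We have $z_0\leqslant\alpha/3\leqslant1$, $k(z_0)=\beta^2-z_0^2$ and $k(1)=\beta^2-(2z_0-1)$. So $z_0>z_-$ exactly on $\mathcal T$, and $1<z_+$ exactly on $\mathcal L$. This proves the equalities outside these sets. The formulas in (5.1) and (5.2) are $H(z_0)$ and $H(1)$.

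Both values exceed $F$, so the corresponding PT-spectra have $x_3>0>x_4$. By continuity, $x_3>0$ persists for $z$ slightly below $z_0$, or slightly above $1$, respectively. The other constraints in (2.4) hold automatically, since $x_j^2+(1-x_j)^2/3\leqslant p_2\leqslant1$ forces $x_j\in[-\frac12,1]$. As $H$ is strictly increasing, the inequalities are strict. ∎

The area of $\mathcal T$ is $\frac3{16}$, and that of $\mathcal A$ is $\int_{1/4}^1\frac{\sqrt3}{12}(4p_2-1)^{3/2}\,\mathrm dp_2=\frac9{40}$. Their ratio is $\frac56$.

The region also has a simple global form. The conditions $\alpha\geqslant0$, $z\geqslant0$, $k(z)\leqslant0$ and $z_0\leqslant z\leqslant1$ hold exactly when $\alpha=2z+r^2$ and $\beta=z\gamma$ for a point of the triangular prism
$$0\leqslant z\leqslant1,\qquad|\gamma|\leqslant r\leqslant1 .$$
The 3D region is therefore the image of this prism under the polynomial map
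$$p_2=\frac{1+2z+r^2}4,\qquad p_3=\frac{1+6z+3r^2+6z\gamma}{16},\qquad p_4=F(p_2,p_3)+\frac{4z(1-\gamma)^2-(1-r^2)^2}{64}.$$
The faces $r=1$ and $z=1$ give the two new boundary surfaces (5.1) and (5.2). The other faces give degenerate spectra. The entangled part is $4z(1-\gamma)^2>(1-r^2)^2$.

The map is injective in the interior of the prism, and
$$\mathrm dp_2\,\mathrm dp_3\,\mathrm dp_4=\tfrac3{32}H'(z)\,\mathrm d\alpha\,\mathrm d\beta\,\mathrm dz=\tfrac3{256}\,zr(r^2-\gamma^2)\,\mathrm dr\,\mathrm d\gamma\,\mathrm dz .$$
Integrating shows that the region has volume $\frac1{640}$.

## 6 Comparison between PT-moments and some entanglement measures

We begin with the negativity $\mathcal N=\max\{0,-2x_4\}$, when only $p_2$ and $p_3$ are known.

**Proposition 6.1.** *For $(p_2,p_3)\in\mathcal A$, the negativities of the two-qubit states with these moments fill the interval $[\nu(z_{\min}),\nu(z_{\max})]$, where*
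$$\nu(z)=\frac12\max\Big\{0,\ \sqrt z+\sqrt{\alpha-z-2\beta/\sqrt z}-1\Big\}$$
*and $\beta/\sqrt z$ is read as $0$ at $z=0$.*

*Proof.* By (3.5), $s_1-s_3=\sqrt{\alpha-z-2\beta/\sqrt z}$, so (3.4) gives $\mathcal N=\nu(z)$. As $z$ increases, only the constant term of $\prod_j(t-x_j)$ changes, and it decreases by (2.3) and Lemma 3.2. The smallest root $x_4$ therefore decreases. Hence $\nu$ is continuous and nondecreasing on $[z_{\min},z_{\max}]$. ∎

Unlike the negativity, the concurrence $C$ [16] is in general not fixed even by all the PT-moments. The next theorem, together with Theorem 3.3, gives the exact region of quadruples $(p_2,p_3,p_4,C)$. Only the entangled case needs attention, since $C=0$ otherwise.

**Theorem 6.2.** *Let $x_1\geqslant\dots\geqslant x_4$ have unit sum and satisfy (3.1), and suppose $n:=-x_4>0$. There is a two-qubit state with this PT-spectrum and with concurrence $C$ if and only if*
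$$2n\ \leqslant\ C\ \leqslant\ 2\min\Big\{x_2,\ \sqrt{x_1n},\ (x_1x_2x_3n)^{1/4}\Big\}.\tag{6.1}$$

Necessity is proved in Appendix A and sufficiency in Appendix B. The bound $C\geqslant2n$ is from [15], and $C\leqslant2|\det\rho^\Gamma|^{1/4}$ is from [5]. The theorem adds the other two bounds and shows that the list is complete. In particular, $\nu(z_{\min})$ is also the least concurrence compatible with $(p_2,p_3)$.

**Corollary 6.3.** *The PT-moments of an entangled two-qubit state determine its concurrence if and only if $x_2+x_4=0$.*

*Proof.* If $x_2=n$, the interval (6.1) is a point. If $x_2>n$, then $x_1n>n^2$, and (3.1) gives $x_1x_2x_3n\geqslant x_2^2n^2>n^4$. The interval then has positive length. ∎

**Remark 6.4.** Theorem 6.2 also implies the other inequality of [15]. With $c=C/2$, it gives $x_1\geqslant c^2/n$, $x_1x_2\geqslant c^3/n$ and $x_1x_2x_3\geqslant c^4/n$. So $(x_1,x_2,x_3)$ weakly log-majorizes $(c^2/n,c,c)$, and therefore $1+n\geqslant c^2/n+2c$. This is equivalent to $\mathcal N\geqslant\sqrt{(1-C)^2+C^2}-(1-C)$.

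**Example 6.5 (The family of Werner states).** Let $\psi^\pm=(|01\rangle\pm|10\rangle)/\sqrt2$ and $\frac13<w\leqslant1$. The state $w|\psi^-\rangle\langle\psi^-|+(1-w)I/4$ has $x_1=x_2=x_3=\frac{1+w}4$ and $n=\frac{3w-1}4$. The states sharing its PT-moments have exactly the concurrences
$$\frac{3w-1}2\leqslant C\leqslant\frac{\sqrt{(1+w)(3w-1)}}2 .$$
At $w=\frac12$ the upper end is $\sqrt3/4\approx0.43$. The upper bounds of [15] and [5] are $(\sqrt{10}-1)/4\approx0.54$ and $27^{1/4}/4\approx0.57$.

## 7 Conclusion

Two inequalities characterize the spectra of partially transposed two-qubit states. They give the region of PT-moments in closed form and correct the sufficiency claim of [8], whose entanglement test $p_4>F(p_2,p_3)$ remains valid. We also obtained the exact range of the negativity for given $(p_2,p_3)$, and of the concurrence for given $(p_2,p_3,p_4)$. The two-copy argument uses a property of antisymmetric unitaries that is special to dimension four, and we leave the qubit-qutrit problem open.

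## Appendix A. The bounds on the concurrence

Extend $C$ homogeneously to positive semidefinite operators. It is continuous, and we use three further standard facts.

- **(C1)** If $\det A=\det B=1$, then $C\big((A\otimes B)\rho(A\otimes B)^\dagger\big)=C(\rho)$ [17].
- **(C2)** Every full-rank state equals $(A\otimes B)\rho_0(A\otimes B)^\dagger$, with $\det A=\det B=1$ and $\rho_0$ positive and Bell-diagonal [17, 18].
- **(C3)** If $\rho$ is a direct sum of blocks on $\{|00\rangle,|11\rangle\}$ and $\{|01\rangle,|10\rangle\}$, then [19]
$$C(\rho)=2\max\big\{0,\ |\rho_{00,11}|-\sqrt{\rho_{01,01}\rho_{10,10}},\ |\rho_{01,10}|-\sqrt{\rho_{00,00}\rho_{11,11}}\big\}.$$

We prove that (6.1) is necessary. By continuity we may assume that $\rho$ has full rank. Put $c=C/2>0$.

In (C2), write $\rho_0=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ in the real Bell basis, with $\lambda_1$ largest. By (C1) and (C3), $2c=\lambda_1-\lambda_2-\lambda_3-\lambda_4$. We have $|\psi_i\rangle\langle\psi_i|^\Gamma=\frac12I-|\phi_i\rangle\langle\phi_i|$, where $(\phi_i)$ is a permutation of the Bell basis. Thus $W_0=\rho_0^\Gamma$ has eigenvalue $\frac12\sum_j\lambda_j-\lambda_i$ on $\phi_i$. This equals $-c$ for $i=1$ and is at least $c$ for $i>1$. Moreover,
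$$W=gW_0g^\dagger,\qquad g=A\otimes\overline B,\qquad\det g=1 .$$

*The bound $c^4\leqslant x_1x_2x_3n$.* This follows from $|\det W|=|\det W_0|\geqslant c^4$.

*The bounds $n\leqslant c\leqslant x_2$.* As in [10], we compare $W$ with the partial transpose of a pure state. Since $W_0\geqslant c(I-2|\phi_1\rangle\langle\phi_1|)=2c\,|\psi_1\rangle\langle\psi_1|^\Gamma$, we get
$$W\geqslant2c\,|\psi\rangle\langle\psi|^\Gamma,\qquad\psi=(A\otimes B)\psi_1 .$$
The Schmidt coefficients $\kappa_1\geqslant\kappa_2$ of $\psi$ satisfy $\kappa_1\kappa_2=\frac12$, because $\det A=\det B=1$. The ordered eigenvalues of the right-hand side are therefore $2c\kappa_1^2,\ c,\ 2c\kappa_2^2,\ -c$. Weyl's monotonicity theorem gives $x_2\geqslant c$ and $-n\geqslant-c$.

*The bound $c^2\leqslant x_1n$.* Let $v=(g^\dagger)^{-1}\phi_1$. Then $Wv=-c\,g\phi_1$ and $\langle v|W|v\rangle=-c$. With $S=\sigma_y\otimes\sigma_y$ we have $(g^\dagger)^{-1}=S\bar gS$ and $S\phi_1=\pm\phi_1$. Hence $\|v\|=\|g\phi_1\|$, and so $\|Wv\|=c\|v\|$. Since $(x_1I-W)(W+nI)\geqslant0$,
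$$0\leqslant\langle v|(x_1I-W)(W+nI)|v\rangle=(x_1n-c^2)\|v\|^2-(x_1-n)c .$$
As $x_1\geqslant n$, the bound follows. ∎

## Appendix B. Attaining every value of the concurrence

Fix the spectrum, and let $c_*$ be the minimum in (6.1). The states with this PT-spectrum form a nonempty compact set. If $c_*=n$, Appendix A completes the proof. Otherwise, by compactness, it suffices to attain $C=2c$ for each $c$ with $n<c<c_*$.

We use the following device. Let $W_0^\Gamma\geqslant0$, let $K_1,K_2$ be real positive definite $2\times2$ matrices of determinant one, and put $g=(K_1\otimes K_2)^{1/2}$. Then $\rho=gW_0^\Gamma g$ is positive semidefinite, and $C(\rho)=C(W_0^\Gamma)$ by (C1). Its partial transpose $gW_0g$ is similar to $W_0(K_1\otimes K_2)$. If the latter has the prescribed spectrum, then $\operatorname{Tr}\rho=1$ automatically.

We distinguish three cases:

1. $c\leqslant x_3$ and $cx_2\leqslant x_1n$;
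2. $x_1n\leqslant x_2x_3$ and $cx_2\geqslant x_1n$;
3. $x_1n\geqslant x_2x_3$ and $c\geqslant x_3$.

Cases 1 and 2 cover $x_1n\leqslant x_2x_3$, and Cases 1 and 3 cover $x_1n\geqslant x_2x_3$.

**Case 1.** Put $u=\sqrt{x_1x_2n/c}$. The hypotheses give $c<x_2\leqslant u\leqslant x_1$. Take
$$W_0=u\big(|00\rangle\langle00|+|11\rangle\langle11|\big)-c\,|\psi^+\rangle\langle\psi^+|+x_3|\psi^-\rangle\langle\psi^-| .$$
The first block of $W_0^\Gamma$ has diagonal entries $u$ and off-diagonal entry $-\frac{x_3+c}2$. The second block is $\frac{x_3-c}2I$. So $W_0^\Gamma\geqslant0$, and its concurrence is $2c$ by (C3).

Let $K_1=K_2=K=\begin{pmatrix}a&d\\d&b\end{pmatrix}$, with $a,b>0$ and $ab-d^2=1$. Put $X=a^2+b^2$ and $Y=1+2d^2$. The pairs obtained in this way are exactly those with
$$Y\geqslant1,\qquad X\geqslant Y+1.\tag{B.1}$$
The vector $\psi^-$ is an eigenvector of $W_0(K\otimes K)$ with eigenvalue $x_3$. In the basis $|00\rangle,\psi^+,|11\rangle$ of the symmetric subspace, $K\otimes K$ has diagonal $(a^2,Y,b^2)$, and its inverse has diagonal $(b^2,Y,a^2)$. On that subspace $W_0(K\otimes K)$ thus has trace $uX-cY$ and determinant $-u^2c$, and its inverse has trace $X/u-Y/c$. Its characteristic polynomial is
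$$\pi(t)=t^3-(uX-cY)t^2+(u^2Y-ucX)t+u^2c .$$
Since $u^2c=x_1x_2n$ and $u>c$, there is a unique real pair $(X,Y)$ for which $\pi(t)=(t-x_1)(t-x_2)(t+n)$. For this pair $\pi(-c)\leqslant0$ and $\pi(u)\leqslant0$. On the other hand,
$$\pi(-c)=-c(u^2-c^2)(Y-1),\qquad\pi(u)=-u^2(u+c)(X-Y-1).$$
Hence (B.1) holds, and a suitable $K$ exists.

**Case 2.** Put $u=x_1n/c$, so that $c<u\leqslant x_2$ and $uc\leqslant x_2x_3$. From $(x_2-u)(x_2-c)\geqslant0$ we get $u+c\leqslant x_2+x_3$. Put $\eta=\frac12\min\{u-c,\ x_2-x_3\}$, and choose $a,b,a',b'\geqslant0$ with
$$a+b=x_1-n,\qquad ab=\tfrac14(u-c)^2,\qquad a'+b'=x_2+x_3,\qquad a'b'=x_2x_3+\eta^2 .$$
This is possible because $0<u-c\leqslant x_1-n$ and $0\leqslant2\eta\leqslant x_2-x_3$. Let
$$\rho=\begin{pmatrix}a'&0&0&\frac{u+c}2\\0&a&\eta&0\\0&\eta&b&0\\ \frac{u+c}2&0&0&b'\end{pmatrix}.$$
It is positive semidefinite, since $ab\geqslant\eta^2$ and
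$$a'b'=\min\Big\{x_2x_3+\frac{(u-c)^2}4,\ \frac{(x_2+x_3)^2}4\Big\}\geqslant\frac{(u+c)^2}4 .$$
One block of $\rho^\Gamma$ has trace $x_2+x_3$ and determinant $x_2x_3$. The other has trace $x_1-n$ and determinant $-uc=-x_1n$. By (C3), $C(\rho)=(u+c)-(u-c)=2c$.

**Case 3.** Put $u=\sqrt{x_1x_2x_3n}/c$ and $\delta=u^2-c^2$. Then $\delta>0$ and $e_4=-u^2c^2$. For $a,b>0$ with $ab=u^2$, take
$$W_0=a|00\rangle\langle00|+b|11\rangle\langle11|+c\big(|01\rangle\langle10|+|10\rangle\langle01|\big).$$
Then $W_0^\Gamma\geqslant0$ has concurrence $2c$. Let
$$K_i=\begin{pmatrix}\cosh t_i&\sinh t_i\\ \sinh t_i&\cosh t_i\end{pmatrix},\qquad r=\cosh t_1\cosh t_2,\qquad y=\sinh t_1\sinh t_2,\qquad h=(a+b)r .$$
Since $r\pm y=\cosh(t_1\pm t_2)$, the triples $(r,y,h)$ obtained in this way are exactly those with
$$r\geqslant1+|y|,\qquad h\geqslant2ur.\tag{B.2}$$

The matrix $W_0(K_1\otimes K_2)$ has trace $h+2cy$ and determinant $-u^2c^2$, and its inverse has trace $h/u^2+2y/c$. The second elementary symmetric polynomial of its eigenvalues equals that of $\rho$, because $\Gamma$ preserves the trace and the trace of the square. The nonzero eigenvalues of $\rho$ are those of
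$$\begin{pmatrix}a&c\\c&b\end{pmatrix}\begin{pmatrix}r&y\\y&r\end{pmatrix}.$$
Thus $\rho^\Gamma$ has the prescribed spectrum exactly when
$$h+2cy=1,\qquad\delta(r^2-y^2)=e_2,\qquad c^2h+2u^2cy=-e_3 .$$
These equations give
$$y=-\frac{e_3+c^2}{2c\delta},\qquad h=\frac{u^2+e_3}\delta,\qquad r^2=y^2+\frac{e_2}\delta .\tag{B.3}$$

It remains to check (B.2). Let $\chi(t)=\prod_j(t-x_j)=t^4-t^3+e_2t^2-e_3t+e_4$. Since $x_3\leqslant c\leqslant x_2$ and $-c\leqslant x_4$,
$$0\leqslant\chi(\pm c)=c^2\delta\Big(\frac{e_2}\delta-1\pm2y\Big).$$
So $e_2/\delta\geqslant1+2|y|$, and the positive solution $r$ of (B.3) satisfies $r\geqslant1+|y|$.

Next, (B.3) and (2.5) give
$$h^2-4u^2r^2=\frac{u^2c^2(1-4e_2)-e_3^2}{c^2\delta}=-\frac{\theta_1\theta_2\theta_3}{c^2\delta}\geqslant0,$$
because $\theta_1\geqslant\theta_2\geqslant0$ by (3.1) and $\theta_3=x_2x_3-x_1n\leqslant0$. If $h\leqslant-2ur$, then $1=h+2cy\leqslant-2ur+2c|y|<0$, which is impossible. Hence $h\geqslant2ur$, and (B.2) holds. ∎
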